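\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{l}}
\newcommand{\pH}{{}^{p}H}
\newcommand{\iR}{{}_{i}R}
\newcommand{\AU}{{}_{\mathcal{A}}\mathbf{U}}
\newcommand{\AL}{{}_{\mathcal{A}}L}
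\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Restriction functors and highest weight modules]{Lusztig sheaves, restriction functors and integrable highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Zheng, Fang, Lan and Xiao proved that localized Lusztig sheaves on a framed quiver realize the integrable highest weight module $L(\Lambda)$, its contravariant form and its canonical basis. We give a short proof. Cutting one projective bundle in two ways produces two distinguished triangles which compare the functor $E_i$ with Lusztig's restriction functors. They show both that $E_i$ descends to the localization and that it acts as the Chevalley generator. No commutation relation or Serre relation between the functors has to be checked.
\end{abstract}

\maketitle
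\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $\bU$ be the quantum group of a symmetric Cartan datum $(I,(-,-))$, and let $\cA=\mathbb{Z}[v,v^{-1}]$. Lusztig \cite{L1,L2} identified $\AU^{-}$ with the Grothendieck group of a category of semisimple complexes on spaces of quiver representations. The simple objects give the canonical basis. For a dominant weight $\Lambda$, the nonzero images of this basis in the irreducible module $L(\Lambda)$ are the canonical basis of $L(\Lambda)$.

Zheng \cite{Z} constructed $L(\Lambda)$ geometrically. He divided the derived category of a framed quiver by a thick subcategory $\cN_{\bV}$, defined functors $E_i^{(n)},F_i^{(n)},K_i^{\pm}$, and lifted the relations of $\bU$ to isomorphisms of functors. Li \cite{Li} related this construction to Lusztig's sheaves, Rouquier \cite{R} strengthened it to a $2$-representation, and Webster \cite{W} gave a version for quantized quiver varieties. On the algebraic side, Kang and Kashiwara \cite{KK} categorified $L(\Lambda)$ by cyclotomic quiver Hecke algebras. Their proof rests on an exact sequence \cite[Theorem 4.7]{KK} which lifts the expression of $E_i$ as a difference of two skew derivations.

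Fang, Lan and Xiao worked with the image $\cQ_{\bV,\bW}/\cN_{\bV}$ of Lusztig's category in Zheng's quotient. Their main theorem \cite[Theorem 1.1]{FLX} is the following. The notation is recalled in Sections 2 and 3.

\begin{theorem}\label{main}
Let $\cK_0(\Lambda)$ be the Grothendieck group of $\coprod_{\bV}\cQ_{\bV,\bW}/\cN_{\bV}$.

(1) The functors $E_i^{(n)},F_i^{(n)},K_i^{\pm}$ are well defined on these localizations and make $\cK_0(\Lambda)$ an $\AU$-module. There is a unique isomorphism of $\AU$-modules
\[
\varsigma^{\Lambda}:\cK_0(\Lambda)\longrightarrow \AL(\Lambda)
\]
taking the class of the constant sheaf for $\bV=0$ to the highest weight vector $v_\Lambda$.

(2) The Euler form is a symmetric contravariant bilinear form on $\cK_0(\Lambda)$.

(3) The classes of the nonzero simple perverse sheaves form a bar-invariant $\cA$-basis, with $([L],[L'])\in\delta_{L,L'}+v^{-1}\mathbb{N}[v^{-1}]$. Its image under $\varsigma^\Lambda$ is the canonical basis of $\AL(\Lambda)$.
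\end{theorem}

The earlier proofs have two separate parts. One part shows that $E_i$ preserves the thick subcategories. This is \cite[Proposition 2.3.4]{Z}. In \cite{FLX} it is proved with a family of auxiliary functors and a version of Lusztig's key lemma for non-semisimple complexes, and the later papers \cite{LWX,La} quote that proof. For $\cD$-modules, \cite[Lemma 4.3]{W} uses microsupports. The other part establishes relations between the functors, in particular those between $E_i$ and $F_j$ for $i=j$ and for $i\neq j$.

We replace both parts by one statement. Here $R_i$ and $\iR$ are Lusztig's two restriction functors at the vertex $i$, and $\cN_{\bV',i}\subset\cN_{\bV'}$ is the thick subcategory attached to $i$.

\begin{theorem}\label{triangles}
Let $|\bV|=|\bV'|+i$. For every $A\in\cD_{\bV}$ there are an object $C$ and two distinguished triangles in $\cD_{\bV'}/\cN_{\bV',i}$,
\[
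\iR A\longrightarrow C\longrightarrow E_iA[1]\xrightarrow{+1},\qquad
E_iA[-1]\longrightarrow C\longrightarrow R_iA\xrightarrow{+1}.
\]
\end{theorem}

If $A$ lies in $\cN_{\bV,j}$ for some $j\ne i$, the restriction terms vanish in the global localization. Then $E_iA[1]\cong E_iA[-1]$ there, which forces the bounded complex $E_iA$ to vanish. If $A$ is a Lusztig sheaf, the triangles split and give $(v-v^{-1})[E_iA]=[R_iA]-[\iR A]$. This is the formula for $E_i$ on the Verma module, so $\cK_0(\Lambda)$ is a quotient of the Verma module and inherits all its relations. The Euler form is nondegenerate, so this quotient is irreducible.

The plan of starting from such a comparison is that of Kang and Kashiwara. For Lusztig sheaves, a split form of the comparison is \cite[Theorem 1.2]{FLX}, where it is deduced from the commutation relations. The new points here are a direct construction, valid for all complexes, and its use to prove that $E_i$ descends. The two ways of cutting the bundle are the attracting and repelling decompositions familiar from hyperbolic localization \cite{Br}. The categories, the functors and the treatment of the Euler form by adjunction are due to Zheng. Lemma \ref{resformula} is a case of Lusztig's restriction formula.

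We use no result of \cite{FLX}. We also need neither Lusztig's analysis at sinks and sources nor the compatibility of the canonical basis with $L(\Lambda)$, which comes out of the proof. The isomorphisms of functors lifting the relations of $\bU$, and the comparison with Nakajima's varieties \cite[Theorem 1.3]{FLX}, are separate results and are not reproved here.

Section 2 states the standard facts that we use. Section 3 proves both theorems.

\section{Lusztig sheaves and quantum groups}

\subsection{Highest weight modules}
The algebra $\bU$ has generators $E_i,F_i,K_i^{\pm}$ over $\mathbb{Q}(v)$. Its integral form $\AU$ is generated by the $K_i^{\pm}$ and the divided powers. We write $[n]_v=(v^n-v^{-n})/(v-v^{-1})$.

Fix a dominant weight $\Lambda$ and put $d_i=\langle\Lambda,\alpha_i^\vee\rangle$. The Verma module $M(\Lambda)=\bU^-m_\Lambda$ is free of rank one over $\bU^-$ and graded by $\mathbb{N}[I]$. In degree $\nu$, the element $K_i$ acts by $v^{d_i-(i,\nu)}$. For a word $\bi=(i_1,\dots,i_m)$ in $I$, let $F_{\bi}=F_{i_1}\cdots F_{i_m}$, and let $\bi\setminus k$ be the word with the $k$-th letter deleted. The relation $[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/(v-v^{-1})$ gives
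\begin{equation}\label{verma}
E_iF_{\bi}m_\Lambda=\sum_{k:\,i_k=i}[\lambda_k]_v\,F_{\bi\setminus k}m_\Lambda,
\qquad \lambda_k=d_i-\sum_{l>k}(i,i_l).
\end{equation}
Let $J$ be the largest proper graded submodule of $M(\Lambda)$. Then $L(\Lambda)=M(\Lambda)/J$ is the irreducible integrable module of highest weight $\Lambda$. The image of $m_\Lambda$ is $v_\Lambda$, and $\AL(\Lambda)=\AU^-v_\Lambda$. The canonical basis of $\AL(\Lambda)$ consists of the nonzero vectors $bv_\Lambda$, with $b$ in the canonical basis of $\AU^-$ \cite[\S14.4]{L2}.

\subsection{Induction functor}
Take the graph with vertex set $I$, no loops, and $-(i,j)$ edges between $i\neq j$. Fix an orientation $\Omega$, with arrows $h:h'\to h''$. We work over $\bk=\overline{\mathbb{F}}_q$ with $\Ql$-sheaves, and write $\bD$ for Verdier duality. Fix an $I$-graded space $\bW$ with $\dim\bW_i=d_i$. For each $\nu\in\mathbb{N}[I]$ choose a graded space $\bV$ of dimension vector $|\bV|=\nu$, and put
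\[
\bE_{\bV}=\bE_{\bV,\Omega}=\bigoplus_{h\in\Omega}\Hom(\bV_{h'},\bV_{h''})\oplus\bigoplus_{i\in I}\Hom(\bV_i,\bW_i),
\qquad \cD_{\bV}=\cD^b_{G_{\bV}}(\bE_{\bV}),
\]
where $G_{\bV}=\prod_i GL(\bV_i)$. A graded subspace $\bV''\subset\bV$ is called $x$-stable if $x\in\bE_{\bV}$ preserves $\bV''\oplus\bW$.

Suppose $|\bV|=|\bV'|+ni$. Let $Z$ be the variety of pairs $(x,\bV'')$ with $x\in\bE_{\bV}$ and $\bV''$ an $x$-stable subspace of dimension vector $|\bV'|$. The projection $p_Z:Z\to\bE_{\bV}$ is proper, and restriction to $\bV''$ is a morphism $r_Z:[Z/G_{\bV}]\to[\bE_{\bV'}/G_{\bV'}]$. Lusztig's induction with the constant sheaf in dimension $ni$ is the functor
\[
F_i^{(n)}=(p_Z)_!\,r_Z^*\,[\dim Z-\dim\bE_{\bV'}]:\cD_{\bV'}\longrightarrow\cD_{\bV},\qquad F_i=F_i^{(1)}.
\]

For a word $\bi$ of weight $\nu$, let $\cF_{\bi}$ be the smooth variety of pairs $(x,\bV^\bullet)$, where $\bV=\bV^0\supset\dots\supset\bV^m=0$ is a flag of $x$-stable subspaces with $|\bV^{l-1}/\bV^l|=i_l$. Let $L_{\bi}$ be the direct image of $\Ql[\dim\cF_{\bi}]$ under the proper map $\cF_{\bi}\to\bE_{\bV}$. It is semisimple, and $L_{\bi}\cong F_{i_1}\cdots F_{i_m}L_\emptyset$, where $L_\emptyset=\Ql$ on the point $\bE_0$. Let $\cP_{\bV}$ be the set of simple perverse sheaves that occur, up to shift, as summands of the $L_{\bi}$. The category $\cQ_{\bV,\bW}$ of Lusztig sheaves consists of the finite direct sums of their shifts. Grothendieck groups are taken with the relations $[A\oplus B]=[A]+[B]$ and $[A[1]]=v[A]$.

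\begin{theorem}[{\cite[Theorem 10.17]{L1}, \cite[Chapters 13, 14]{L2}}]\label{lusztig}
The functors $F_i^{(n)}$ preserve Lusztig sheaves and commute with $\bD$. There is an $\cA$-linear isomorphism $\varsigma$ from the Grothendieck group of $\coprod_{\bV}\cQ_{\bV,\bW}$ to $\AU^-$ which sends $[L_\emptyset]$ to $1$ and turns $F_i^{(n)}$ into left multiplication by the divided power. It sends $\bigcup_{\bV}\cP_{\bV}$ to the canonical basis. Every $L\in\cP_{\bV}$ is self-dual, and $\bD$ corresponds to the bar involution.
\end{theorem}

Lusztig treats $\bW=0$. The general case follows, as in \cite{Li}, by pulling back along the vector bundle that forgets the maps to $\bW$ and shifting by its rank. This functor is fully faithful, preserves simple perverse sheaves, and commutes with $\bD$ and $F_i^{(n)}$.

\subsection{Fourier--Deligne transform}
The Fourier--Deligne transform of a vector bundle is a perverse $t$-exact equivalence. It commutes with inverse image and with direct image with compact support along maps of the base. It commutes with $\bD$ up to multiplication by $-1$ on the fibres \cite[\S\S1.2, 1.3]{Lau}.

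For two orientations $\Omega_1,\Omega_2$, the pairing $\sum_{h\in\Omega_1\setminus\Omega_2}\epsilon(h)\operatorname{tr}(x_hx_{\bar h})$ defines a transform from $\bE_{\bV,\Omega_1}$ to $\bE_{\bV,\Omega_2}$. Here $\bar h$ is the opposite arrow, and $\epsilon$ is $1$ on $\Omega$ and $-1$ on $\bar\Omega$. With these signs the transforms are transitive, by Fourier inversion.

\begin{proposition}[{\cite[Theorem 5.4]{L1}; for arbitrary complexes, \cite[Proposition 2.3.3]{Z}}]\label{fourier}
These transforms commute with the functors $F_i^{(n)}$. In particular they take $L_{\bi}$ to $L_{\bi}$.
\end{proposition}

We use them to identify the categories $\cD_{\bV}$ for all orientations.

\subsection{Purity}
All our varieties and the complexes $L_{\bi}$ are defined over $\mathbb{F}_q$. When weights are considered, each shift $[n]$ written in a formula carries the Tate twist $(n/2)$. Thus $L_{\bi}$ is pure of weight $0$. Smooth inverse images and proper direct images preserve purity. If an equivariant complex $A$ is pure of weight $0$, then $\pH^nA$ is pure of weight $n$ and $A$ is semisimple over $\bk$. See \cite[5.3.8, 5.4.4, 5.4.5]{BBD}, and \cite[Theorems 3.11, 3.12]{S} for the equivariant case. The next lemma is the argument of \cite[8.1.6]{L2}.

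\begin{lemma}\label{split}
Let $A\to B\to C\xrightarrow{+1}$ be a distinguished triangle of equivariant mixed complexes, with $A$ and $C$ pure of weight $0$. Then $B$ is pure of weight $0$, and $B\cong A\oplus C$ over $\bk$.
\end{lemma}

\begin{proof}
Purity is stable under extensions, so all three complexes are semisimple over $\bk$. The maps $\pH^nC\to\pH^{n+1}A$ vanish because the weights differ.
\end{proof}

\section{Realization of the integrable highest weight modules}

\subsection{Localizations}
For each $i\in I$ choose an orientation $\Omega^i$ in which $i$ is a source. For $x\in\bE_{\bV,\Omega^i}$, the maps leaving $i$ form one linear map
\[
x(i):\bV_i\longrightarrow T_i=\bW_i\oplus\bigoplus_{h\in\Omega^i,\,h'=i}\bV_{h''}.
\]

\begin{definition}
Let $\cN_{\bV,i}\subset\cD_{\bV}$ consist of the complexes which, in the orientation $\Omega^i$, vanish on the open set where $x(i)$ is injective. Let $\cN_{\bV}$ be the thick subcategory generated by all the $\cN_{\bV,i}$. The localization $\cL_{\bV}=\cQ_{\bV,\bW}/\cN_{\bV}$ is the full subcategory of the Verdier quotient $\cD_{\bV}/\cN_{\bV}$ whose objects are isomorphic to Lusztig sheaves.
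\end{definition}

The following facts are formal; compare \cite[\S1.4]{Z}.

\begin{lemma}\label{formal}
(1) The group $\cK_0(\Lambda)$ is free over $\cA$, with basis the classes of the $L\in\cP_{\bV}$ not in $\cN_{\bV}$.

(2) If $A[1]\cong A[-1]$ in $\cD_{\bV}/\cN_{\bV}$, then $A\in\cN_{\bV}$.

(3) Let $L,L'$ be simple perverse sheaves not in $\cN_{\bV}$. Then $\Hom_{\cD_{\bV}/\cN_{\bV}}(L,L'[n])$ vanishes for $n<0$ and has dimension $\delta_{L,L'}$ for $n=0$.

(4) The functors $\bD$ and $F_i^{(n)}$ preserve each $\cN_{\bV,j}$, so they descend to the localizations.
\end{lemma}

\begin{proof}
Each $\cN_{\bV,i}$ is the kernel of a $t$-exact functor. Hence $A\in\cN_{\bV}$ if and only if each composition factor of each $\pH^nA$ lies in some $\cN_{\bV,i}$. So, for a simple $L\notin\cN_{\bV}$, the multiplicity of $L$ in $\pH^nA$ depends only on the isomorphism class of $A$ in the quotient. This gives (1). In (2) these multiplicities are periodic in $n$ and vanish for large $n$, so they all vanish.

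For (3), represent a morphism by $L\xleftarrow{a}B\xrightarrow{b}L'[n]$, with the cone of $a$ in $\cN_{\bV}$. Then $\pH^mB\in\cN_{\bV}$ for $m\neq0$, so we may replace $B$ by ${}^p\tau_{\leqslant0}B$. Now $b=0$ if $n<0$. If $n=0$, both maps factor through $\pH^0B$, so we may assume $B$ perverse. Then $a$ is surjective, with kernel in $\cN_{\bV}$. The map $b$ kills this kernel, and so factors through $a$. Thus every morphism comes from $\cD_{\bV}$. Schur's lemma finishes the proof, since $L$ is nonzero in the quotient.

For (4), use the orientation $\Omega^j$. If $x(j)$ is injective, so is its restriction to any stable subspace. Proper base change then gives the claim for $F_i^{(n)}$. Duality preserves supports, and it commutes with the change of orientation up to changing the signs of some $x_h$, which does not affect the injectivity of $x(j)$.
\end{proof}

\subsection{The functors of the localization at $i$}
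From here to the end of \S\ref{descent} we fix $i$ and use the orientation $\Omega^i$. Put $T=T_i$ and $t=\dim T$. Write
\[
\bE_{\bV}=\dot{\bE}\times\Hom(\bV_i,T),\qquad x=(\dot x,x(i)),\qquad G_{\bV}=\dot G\times GL(\bV_i).
\]
The objects $T$, $\dot{\bE}$ and $\dot G$ do not depend on $\bV_i$. Put $Y_r=\dot{\bE}\times\mathrm{Gr}(r,T)$. Let $\iota:\bE_{\bV}^0\to\bE_{\bV}$ be the open set where $x(i)$ is injective. The map $\phi:\bE^0_{\bV}\to Y_{\nu_i}$, $x\mapsto(\dot x,\im x(i))$, is a principal $GL(\bV_i)$-bundle. For $A\in\cD_{\bV}$, define $A^\circ$ by $\phi^*A^\circ=\iota^*A$. Then $A\mapsto A^\circ$ is an equivalence
\[
\cD_{\bV}/\cN_{\bV,i}\simeq\cD^b_{\dot G}(Y_{\nu_i}),
\]
with inverse $\iota_!\phi^*$. It takes a simple perverse sheaf to zero or to a shift of a simple perverse sheaf.

\begin{definition}
Let $|\bV|=\nu=|\bV'|+ni$, and consider the projections
\[
Y_{\nu_i}\xleftarrow{\ q_1\ }\dot{\bE}\times\mathrm{Fl}(\nu_i-n,\nu_i;T)\xrightarrow{\ q_2\ }Y_{\nu_i-n}.
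\]
For $A\in\cD_{\bV}$ put
\[
E_i^{(n)}A=\iota_!\phi^*(q_2)_!q_1^*A^\circ[-n\nu_i]\in\cD_{\bV'},\qquad K_i^{\pm}A=A[\pm(t-2\nu_i)].
\]
We write $E_i=E_i^{(1)}$, and $E_iA=0$ if $\nu_i=0$. Note that $t-2\nu_i=d_i-(i,\nu)$.
\end{definition}

\begin{remark}
These are the functors of \cite{FLX}. The signs $\epsilon$ are omitted there, which composes $E_i^{(n)}$ with a change of signs of some $x_h$. This has no effect on Theorem \ref{main}. Such a change preserves each $\cN_{\bV,j}$. It also fixes each Lusztig sheaf up to isomorphism, because the connected torus rescaling the arrows acts on $\cF_{\bi}$.
\end{remark}

\begin{lemma}\label{basic}
(1) The functor $E_i^n$ is a direct sum of shifts of $E_i^{(n)}$, with graded multiplicity $[n]_v!$.

(2) Between the localizations at $i$, the functor $F_i$ is left adjoint to $K_i^{-1}E_i[1]$.
\end{lemma}

\begin{proof}
(1) By base change, $E_i^n$ is given by the correspondence of chains of $n$ successive hyperplanes, with shift $-n\nu_i+\binom n2$. Forgetting the intermediate spaces makes this a bundle of complete flag varieties of $\bk^n$ over the correspondence for $E_i^{(n)}$. The cohomology of the fibre, shifted by its dimension $\binom n2$, has graded dimension $[n]_v!$. Apply the projective bundle theorem and the projection formula.

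(2) Take $n=1$. Since $i$ is a source, every hyperplane of $\bV_i$ defines a stable subspace, and $\dim Z-\dim\bE_{\bV'}=t+\nu_i-1$. Base change gives $(F_iB)^\circ=(q_1)_!q_2^*B^\circ[t+\nu_i-1]$. The map $q_1$ is smooth of relative dimension $\nu_i-1$, and $q_2$ is proper. So the right adjoint is $(q_2)_!q_1^*[\nu_i-t-1]$, which is $E_i[2\nu_i-t-1]=K_i^{-1}E_i[1]$.
\end{proof}

\subsection{Comparison of $E_i$ with the restriction functors}
Let $\bV=\bV'\oplus\bk e$, with $e$ in degree $i$, and put $\nu_i'=\nu_i-1$. Then
\[
\bE_{\bV}=\bE_{\bV'}\times T,\qquad x=(y,u),\qquad u=x(i)e.
\]
Let $\kappa(y,u)=y$ and $s(y)=(y,0)$. Both maps are $G_{\bV'}$-equivariant. Define functors $\cD_{\bV}\to\cD_{\bV'}$ by
\[
R_i=s^*[-\nu_i'],\qquad \iR=\kappa_![\nu_i'].
\]
Up to shift, these are Lusztig's restriction functors with $\bk e$ as subobject and as quotient.

\begin{lemma}\label{resN}
For $j\neq i$, both $R_i$ and $\iR$ send $\cN_{\bV,j}$ to $\cN_{\bV',j}$.
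\end{lemma}

\begin{proof}
Write $T=T'\times T''$, where $T''$ corresponds to the arrows leaving $i$ that are reversed in $\Omega^j$. The transform from $\Omega^i$ to $\Omega^j$ factors as $\Phi''\Phi'$, where
\[
\cD^b(\bE_{\bV',\Omega^i}\times T)\xrightarrow{\ \Phi'\ }\cD^b(\bE_{\bV',\Omega^j}\times T)\xrightarrow{\ \Phi''\ }\cD^b(\bE_{\bV',\Omega^j}\times T'\times T''^*)
\]
are the partial transforms in $y$ and in $T''$. Let $O\subset\bE_{\bV',\Omega^j}$ be the open set where $y(j)$ is injective. We have $\bV_j=\bV'_j$, and $y(j)$ is a component of $x(j)$. So $x(j)$ is injective on $O\times T'\times T''^*$, and $\Phi''\Phi'A$ vanishes there for $A\in\cN_{\bV,j}$. By Fourier inversion over $O\times T'$, the complex $\Phi'A$ vanishes on $O\times T$. The transforms of $s^*A$ and $\kappa_!A$ are $s^*\Phi'A$ and $\kappa_!\Phi'A$, so they vanish on $O$.
\end{proof}

\begin{lemma}\label{resformula}
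The complexes $R_iL_{\bi}$ and $\iR L_{\bi}$ are pure of weight $0$. With $\lambda_k$ as in \eqref{verma},
\[
R_iL_{\bi}\cong\bigoplus_{k:\,i_k=i}L_{\bi\setminus k}[\lambda_k],\qquad
\iR L_{\bi}\cong\bigoplus_{k:\,i_k=i}L_{\bi\setminus k}[-\lambda_k].
\]
\end{lemma}

\begin{proof}
This is a case of \cite[Proposition 4.2]{L1}; we repeat the count to fix the shifts. For a flag of type $\bi$, put $T^l=\bW_i\oplus\bigoplus_{h'=i}\bV^l_{h''}$. The only stability conditions involving $\bV_i$ are $x(i)\bV_i^l\subset T^l$. For $i_k=i$, put $b_k=\dim\bV_i^k$ and $t_k=\dim T^k$. Then $T^{k-1}=T^k$ and $\lambda_k=t_k-2b_k$. Deleting $i_k$ removes $t_k$ parameters from $x(i)$ and $\nu_i'$ parameters from the flag. Hence
\[
\dim\cF_{\bi}-\dim\cF_{\bi\setminus k}=\nu_i'+t_k.
\]

For $R_i$, stratify the locus $u=0$ in $\cF_{\bi}$ by the index $k$ with $e\in\bV^{k-1}$ and $e\notin\bV^k$. Projection along $e$ maps this stratum to $\cF_{\bi\setminus k}$. A point of the fibre is a choice of $\bV_i^k$ as the graph of a linear form on its projection. So the stratum is a vector bundle of rank $b_k$. Its contribution is $L_{\bi\setminus k}$, shifted by $(\nu_i'+t_k)-2b_k-\nu_i'=\lambda_k$.

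For $\iR$, stratify $\cF_{\bi}$ by the index $k$ with $\bV^k\subset\bV'$ and $\bV^{k-1}\not\subset\bV'$. Intersection with $\bV'$ maps this stratum to $\cF_{\bi\setminus k}$. A point of the fibre is a vector $w\in\bV_i'/\bV_i^k$, giving $\bV^{k-1}=\bV^k\oplus\bk(e+w)$, together with $u\in T$ such that $u+y(i)w\in T^k$. So the stratum is a vector bundle of rank $\nu_i'-b_k+t_k$. Its contribution is $L_{\bi\setminus k}$, shifted by $(\nu_i'+t_k)-2(\nu_i'-b_k+t_k)+\nu_i'=-\lambda_k$.

All contributions are pure of weight $0$. Apply Lemma \ref{split} to the triangles of the two stratifications.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangles}]
We enlarge $T$ by one dimension. Let $\pr:T\oplus\bk\to T$ be the projection, and let $p:X\to Y_{\nu_i'}$ be the projective bundle
\[
X=\{(\dot x,S',S)\mid(\dot x,S')\in Y_{\nu_i'},\ S'\subset S\subset T\oplus\bk,\ \dim S=\nu_i\}.
\]
A point of $X$ defines a representation, with the space $S$ at the vertex $i$ and the outgoing map $\pr|_S$. In other words, a choice of isomorphism $g:\bV_i\to S$ gives the point $(\dot x,\pr\circ g)$ of $\bE_{\bV}$, and this defines a morphism $[X/\dot G]\to[\bE_{\bV}/G_{\bV}]$. Let $\tilde A$ be the inverse image of $A$ under it. For a locally closed $\dot G$-stable subset $X'\subset X$, put
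\[
C(X')=(p|_{X'})_!(\tilde A|_{X'})[-\nu_i'].
\]
Consider the closed subsets $X_1=\{S\subset T\}$ and $X_2=\{S=S'\oplus\bk\}$. We compute $C$ on them and on their complements.

(a) We have $X_1=\dot{\bE}\times\mathrm{Fl}(\nu_i',\nu_i;T)$. On it $p=q_2$ and $\tilde A=q_1^*A^\circ$. So $C(X_1)=(E_iA)^\circ[1]$.

(b) Pull $X\setminus X_1$ back along $\phi:\bE^0_{\bV'}\to Y_{\nu_i'}$. Over $y$, each $u\in T$ defines an injection
\[
g_u:\bV_i\longrightarrow T\oplus\bk,\qquad g_u|_{\bV_i'}=y(i),\qquad g_u(e)=(u,1).
\]
The assignment $u\mapsto S=\im g_u$ identifies the fibre of $X\setminus X_1$ with $T/\im y(i)$. Thus it is an affine bundle $\rho$ of rank $\nu_i'$ from $\bE^0_{\bV'}\times T$ onto the pullback of $X\setminus X_1$. Since $(\dot y,\pr\circ g_u)=(y,u)$, the inverse image of $\tilde A$ on $\bE^0_{\bV'}\times T$ is the restriction of $A$. All these maps are $G_{\bV'}$-equivariant. From $\rho_!\rho^*\cong[-2\nu_i']$ we obtain $C(X\setminus X_1)=(\kappa_!A)^\circ[\nu_i']=(\iR A)^\circ$.

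(c) The map $p$ identifies $X_2$ with $Y_{\nu_i'}$, and $X_2$ is the locus $S=\im g_0$ in (b). So $C(X_2)=(s^*A)^\circ[-\nu_i']=(R_iA)^\circ$.

(d) Outside $X_2$, the map $\pr$ is injective on $S$. So $S$ is the graph of a linear form on $\pr(S)$ vanishing on $S'$, and $S\mapsto\pr(S)$ makes $X\setminus X_2$ a line bundle over $X_1$. The isomorphism $S\to\pr(S)$ identifies the two representations, so $\tilde A$ on this line bundle is the inverse image of $\tilde A|_{X_1}$. Hence $C(X\setminus X_2)=C(X_1)[-2]=(E_iA)^\circ[-1]$.

The required triangles are $C(X\setminus X_a)\to C(X)\to C(X_a)\xrightarrow{+1}$ for $a=1,2$. If $A$ is mixed, the construction takes place over $\mathbb{F}_q$ and gives triangles of mixed complexes on $Y_{\nu_i'}$.
\end{proof}

\subsection{The functor $E_i$ on the global localization}\label{descent}

\begin{proposition}\label{descends}
The functor $E_i^{(n)}$ sends $\cN_{\bV}$ to $\cN_{\bV'}$. Between the quotients $\cD_{\bV}/\cN_{\bV}$, the functor $F_i$ is left adjoint to $K_i^{-1}E_i[1]$.
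\end{proposition}

\begin{proof}
By Lemma \ref{basic}(1) we may take $n=1$. It suffices to consider $A\in\cN_{\bV,j}$. If $j=i$, then $E_iA=0$. If $j\neq i$, then $R_iA$ and $\iR A$ vanish in $\cD_{\bV'}/\cN_{\bV'}$ by Lemma \ref{resN}. Theorem \ref{triangles} then gives $E_iA[1]\cong C\cong E_iA[-1]$ in this quotient, and $E_iA\in\cN_{\bV'}$ by Lemma \ref{formal}(2).

Both functors of Lemma \ref{basic}(2) now descend, and so do the unit and the counit.
\end{proof}

\begin{proposition}\label{action}
The functor $E_i^{(n)}$ sends $\cL_{\bV}$ to $\cL_{\bV'}$. In $\cK_0(\Lambda)$ we have
\begin{equation}\label{Eformula}
[E_iL_{\bi}]=\sum_{k:\,i_k=i}[\lambda_k]_v\,[L_{\bi\setminus k}].
\end{equation}
\end{proposition}

\begin{proof}
The complex $(E_iL_{\bi})^\circ$ is pure of weight $0$, because $q_1$ is smooth and $q_2$ is proper. By Lemma \ref{resformula}, the other outer terms of the two triangles for $A=L_{\bi}$ are pure of weight $0$ too. Lemma \ref{split} gives an isomorphism of semisimple complexes on $Y_{\nu_i'}$,
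\begin{equation}\label{splitform}
(E_iL_{\bi})^\circ[1]\oplus(\iR L_{\bi})^\circ\cong(E_iL_{\bi})^\circ[-1]\oplus(R_iL_{\bi})^\circ.
\end{equation}
The Grothendieck group of semisimple complexes is free over $\cA$ on the simple perverse sheaves. In that group, \eqref{splitform} and Lemma \ref{resformula} say that
\[
(v-v^{-1})\,[(E_iL_{\bi})^\circ]=\sum_{k:\,i_k=i}(v^{\lambda_k}-v^{-\lambda_k})\,[L_{\bi\setminus k}^\circ].
\]
Hence every simple summand of $(E_iL_{\bi})^\circ$ occurs, up to shift, in some $L^\circ_{\bi\setminus k}$.

The class of complexes $B^\circ$, with $B$ a Lusztig sheaf, is closed under sums, shifts and summands, and is generated in this way by the $L_{\bi}^\circ$. We have just shown that $E_i$ preserves this class. By Lemma \ref{basic}(1), so does $E_i^{(n)}$. This proves the first claim. Now \eqref{splitform} can be read in $\cL_{\bV'}$, and \eqref{Eformula} follows because $\cK_0(\Lambda)$ is free.
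\end{proof}

\begin{remark}
The classes $[L_{\bi}]$ span over $\mathbb{Q}(v)$, so $(v-v^{-1})[E_iL]=[R_iL]-[\iR L]$ for every Lusztig sheaf $L$. Multiplying by $\sum_{m\geqslant0}v^{-1-2m}$ and comparing multiplicities gives
\[
E_iL\oplus\bigoplus_{m\geqslant0}\iR L[-1-2m]\cong\bigoplus_{m\geqslant0}R_iL[-1-2m]
\]
in the localization, enlarged to allow such sums. This recovers \cite[Theorem 1.2]{FLX}.
\end{remark}

\subsection{The integrable highest weight modules}

\begin{definition}
The Euler form of $A,B\in\cL_{\bV}$ is
\[
([A],[B])=\sum_{n\in\mathbb{Z}}\dim\Hom_{\cD_{\bV}/\cN_{\bV}}(\bD A,B[n])\,v^{-n}.
\]
Objects with different dimension vectors are declared orthogonal.
\end{definition}

The sum in \cite{FLX} is written over $n\geqslant0$. The two sums agree on simple perverse sheaves by Lemma \ref{formal}(3), and the sum over $\mathbb{Z}$ is the $\cA$-bilinear extension.

\begin{proof}[Proof of Theorem \ref{main}]
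All the functors act on $\coprod_{\bV}\cL_{\bV}$, by Theorem \ref{lusztig}, Lemma \ref{formal}(4) and Propositions \ref{descends} and \ref{action}.

\emph{The module structure.} By Theorem \ref{lusztig}, there is a graded surjection
\[
\pi:M(\Lambda)\longrightarrow\mathbb{Q}(v)\otimes_{\cA}\cK_0(\Lambda),\qquad \varsigma([L])\,m_\Lambda\longmapsto[L].
\]
It commutes with $F_i^{(n)}$, sends $F_{\bi}m_\Lambda$ to $[L_{\bi}]$, and maps $\AU^-m_\Lambda$ onto $\cK_0(\Lambda)$. It commutes with $K_i^{\pm}$ by definition. It commutes with $E_i$ by \eqref{verma} and \eqref{Eformula}, and then with $E_i^{(n)}$ by Lemma \ref{basic}(1). So the target of $\pi$ is a quotient $\bU$-module of $M(\Lambda)$, and $\cK_0(\Lambda)$ is an $\AU$-submodule on which the generators act by the functors.

\emph{The form.} Proposition \ref{descends} and $\bD F_i\cong F_i\bD$ give
\begin{equation}\label{contra}
(F_iz,z')=(z,vK_i^{-1}E_iz').
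\end{equation}
Iterating this adjunction identifies the graded Hom space from $L_{\bi}$ to $B$, up to shift, with the one from $L_\emptyset$ to $E_{i_m}\cdots E_{i_1}B$. The latter is finite dimensional, because $\cN_0=0$ and $\cD_0$ is the derived category of a point. Every $L\in\cP_{\bV}$ is a shifted summand of some $L_{\bi}$, so the form takes values in $\cA$.

The form is symmetric because $\bD$ is a duality of $\cD_{\bV}/\cN_{\bV}$. Clearly $K_i$ is self-adjoint, and \eqref{contra} then gives $(E_iz,z')=(z,vK_iF_iz')$. This proves (2). By self-duality and Lemma \ref{formal}(3), the basis of Lemma \ref{formal}(1) satisfies $([L],[L'])\in\delta_{L,L'}+v^{-1}\mathbb{N}[v^{-1}]$. In particular the form is nondegenerate.

\emph{Irreducibility.} The submodule $\pi(J)$ is zero in degree $0$. Let $z\in\pi(J)$ have degree $\nu$, and let $\bi$ be a word of weight $\nu$. By \eqref{contra}, $([L_{\bi}],z)$ is a multiple of $([L_\emptyset],E_{i_m}\cdots E_{i_1}z)=0$. The $[L_{\bi}]$ span, so $z=0$. Thus $J\subset\ker\pi$. Since $[L_\emptyset]\neq0$, the graded submodule $\ker\pi$ is proper, and therefore equals $J$. So $\pi$ induces an isomorphism $\AL(\Lambda)\to\cK_0(\Lambda)$, whose inverse is $\varsigma^\Lambda$. It is unique because $[L_\emptyset]$ generates. This proves (1).

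\emph{The basis.} By construction $\varsigma^\Lambda([L])=\varsigma([L])\,v_\Lambda$ for $L\in\cP_{\bV}$. By Lemma \ref{formal}(1), this vector is zero exactly when $L\in\cN_{\bV}$, and the remaining vectors form an $\cA$-basis. They are the nonzero vectors $bv_\Lambda$ with $b$ in the canonical basis of $\AU^-$, that is, the canonical basis of $\AL(\Lambda)$. They are bar-invariant because the elements $b$ are. This proves (3).
\end{proof}

\end{document}
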